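\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\oM}{\overline M}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{Real polynomial curves through generic real points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a count of parameters, a polynomially parametrized curve through
$N$ generic points of $d$-space has degree at least
$N-1-\lfloor (N-2)/d\rfloor$. We prove that, in every dimension,
generic real points lie on a real polynomial curve whose degree
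exceeds this bound by at most one. The bound itself is attained for
all large $N$ outside one residue class modulo $2d$. In the plane we
find the least sufficient degree for every $N$. The proof rests on an
explicit solution modulo $2$ of the associativity equation for the
numbers of complex polynomial curves.
\end{abstract}

\section{Introduction}

A count of parameters often predicts correctly when complex curves of
a given type pass through given points. For real curves it is a much
less reliable guide. For instance, four generic points of $\R^2$ lie on
two complex parabolas, and neither is real if one of the points is
inside the triangle formed by the others. For rational curves through
real points, existence can be approached by means of Welschinger's
signed counts in dimensions $2$ and $3$ \cite{W,W1}, and by means of
the parity results of P.~Georgieva and A.~Zinger \cite{GZ} in
projective spaces of odd dimension. Examples of J.~Koll\'ar \cite{Ko}
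show that real solutions may be absent in arbitrarily high degree.

This note deals with {\it polynomial curves}, that is, with images of
non-constant maps $P:\R\to\R^d$, $d\ge2$, whose coordinates are
polynomials. The largest of their degrees is the degree of $P$. If the
{\it nodes} $t_1,\dots,t_N$ are fixed, the equations $P(t_i)=y_i$
require degree $N-1$ in general. If the nodes are free, they give
$N-2$ more parameters, modulo affine changes of $t$. Thus, a curve of
degree $n$ can pass through $N\ge2$ generic points only if
$d(n+1)+N-2\ge dN$, that is, if
\begin{equation}\label{e0}
n\ \ge\ \nu(d,N):=N-1-m,\qquad
m=\Big\lfloor\frac{N-2}{d}\Big\rfloor .
\end{equation}
Here and below, ``generic'' means outside a proper algebraic subset.
We ask: {\it how far above $\nu(d,N)$ must one go to find a real
polynomial curve through any $N$ generic points of $\R^d$}\,?

The count (\ref{e0}) underlies the conjectures of A.~Rababah \cite{Ra}
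and of K.~H\"ollig and J.~Koch \cite{HK} on geometric interpolation,
where the points lie on a short arc or merge into one point. The case
$N=d+2$ was solved by J.~Kozak and E.~\v Zagar \cite{KZ}, and plane
curves of degree at most $5$ were treated, under restrictions on the
data, in \cite{JKKZ}. For $2n$ merged points in the plane,
T.~Brysiewicz \cite{Br} showed that the number of complex solutions is
odd if $n$ is square-free, and deduced that one of them is real. For
points in arbitrary generic position, we know of no earlier bound of
the form $\nu(d,N)+O(1)$. We prove the following statement.

\begin{theorem}\label{t1}
Let $d\ge2$ and $N\ge2$. Any $N$ generic points of $\R^d$ lie on a
real polynomial curve of degree at most $\nu(d,N)+1$. They lie on a
real polynomial curve of degree $\nu(d,N)$ in each of the following
cases:
\begin{itemize}
\item[{\rm(i)}] $\lfloor (N-2)/d\rfloor$ is even;
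\item[{\rm(ii)}] $N\not\equiv d+2\pmod{2d}$ and $N\ge N_0$, where
$N_0$ depends only on $d$.
\end{itemize}
\end{theorem}

There is no dimension in which the summand $1$ can be omitted for all
$N$ (see Proposition \ref{p2}). In the plane the answer is complete.

\begin{theorem}\label{t2}
The least $n$ such that any $N\ge2$ generic points of $\R^2$ lie on a
real polynomial curve of degree at most $n$ is
$$
n=\begin{cases}
\lceil N/2\rceil, & \text{\rm if}\ N\not\equiv0\pmod4,\\
N/2+1, & \text{\rm if}\ N\equiv0\pmod4.
\end{cases}
$$
\end{theorem}

The main step is a statement about complex curves. If $N=dm+2$, there
are as many equations as unknowns, and $\nu(d,N)=(d-1)m+1$. Denote by
$K(d,m)$ the number of complex solutions $(P;t_1,\dots,t_N)$ of this
degree for generic points, counted up to affine changes of $t$.

\begin{theorem}\label{t3}
For any $d\ge2$, the number $K(d,m)$ is odd if and only if $m$ is
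even.
\end{theorem}

\begin{remark}
{\rm For $d\ge3$ and $N\equiv d+2\pmod{2d}$, $N>d+2$, we do not decide
between $\nu(d,N)$ and $\nu(d,N)+1$. The same holds for finitely many
other $N$ in each dimension $d\ge3$. Note also that we do not prescribe
the order in which the curve visits the points, nor control the curve
as the points merge. So our theorems do not prove the conjectures of
\cite{Ra,HK} on the order of approximation.}
\end{remark}

\section{Calculation modulo $2$ and construction of real
curves}\label{s2}

We view $\C^d$ as the complement of a hyperplane $H$ in $\PP^d$ and
denote by $h$ the hyperplane class. For $n\ge1$, let $\oM_k$ be the
space of stable maps of genus $0$ and degree $n$ to $\PP^d$ with $k$
marked points. It is a smooth stack of dimension $(d+1)n+d-3+k$; we
refer to \cite{FP} for its standard properties. Let $\pi$ be the
universal curve, $L$ the pull-back of ${\cal O}(1)$ to this curve, and
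$$E=(R^1\pi_*L^{-1})^\vee=\pi_*(L\otimes\omega_\pi).$$
Since $L^{-1}$ has no non-zero sections on the fibres of $\pi$, the
sheaf $E$ is a vector bundle of rank $n-1$. It is compatible with
forgetting marked points.

\medskip

{\bf A. Numbers of complex polynomial curves.} For $k\ge1$ and
$1\le a_i\le d$, put
$$\langle a_1,\dots,a_k\rangle_n=
\int_{\oM_k}c_{n-1}(E)\prod_{i=1}^k\ev_i^*h^{a_i}.$$
These numbers are symmetric in the $a_i$, vanish unless
\begin{equation}\label{e1}
\sum_{i=1}^k(a_i-1)=dn+d-2,
\end{equation}
and satisfy the divisor equation
$\langle 1,a_1,\dots,a_k\rangle_n=n\langle a_1,\dots,a_k\rangle_n$.
We write $\langle a_1,\dots,a_k\,|\,N\rangle_n$ when $N$ further
entries equal to $d$ are added.

Let $U\subset\oM_1$ be the locus of polynomial maps of degree $n$,
marked at $t=\infty$. By a {\it comb} we mean a stable map in $\oM_1$
consisting of a connected {\it handle}, which contains the marked point
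and is mapped to $H$, and of $r\ge0$ {\it teeth}. Each tooth is a
non-constant polynomial map to $\C^d$, attached to the handle at
$t=\infty$.

\medskip

{\bf Claim A}. Every point of $\overline U\setminus U$ is a comb, and
the class of $\overline U$ in $\oM_1$ is $c_{n-1}(E)\,\ev_1^*h$.

\medskip

This description of $\overline U$ is due to R.~Vakil and A.~Gathmann
\cite{Va,Ga}, and the formula for its class is a form of the log-local
correspondence of M.~van Garrel, T.~Graber and H.~Ruddat \cite{GGR}. A
direct proof is given in the Appendix.

Pull $\overline U$ back by the flat map $\oM_k\to\oM_1$. A generic
point of the result is a polynomial map without automorphisms, with
$k-1$ distinct finite marked points. By Kleiman's transversality
theorem, $\langle a_1,\dots,a_k\rangle_n$ is the number of such marked
maps which send $\infty$ and the other marked points to generic linear
subspaces of $\PP^d$ of codimensions $a_1-1,a_2,\dots,a_k$. In
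particular, it is an integer. For $N=dm+2$ and $n=(d-1)m+1$ we get
\begin{equation}\label{e2}
K(d,m)=\langle 1\,|\,N\rangle_n=n\,\langle d\,|\,N-1\rangle_n ,
\end{equation}
where the last bracket counts the maps through $N-1$ generic points
with a prescribed generic point at infinity.

\medskip

{\bf B. The associativity equation.} For $1\le a,b\le d$, put
$$\Phi_{ab}=\sum_{n\ge1,\ N\ge0}\langle a,b\,|\,N\rangle_n\,q^nz^{[N]},
\qquad z^{[N]}=\frac{z^N}{N!},$$
and let $\partial=\partial/\partial z$ and
$\theta=q\,\partial/\partial q$. Consider the symmetric $d\times d$
matrices
$$J=(\delta_{a+b,\,d+1}),\quad J'=(\delta_{a+b,\,d}),\quad
A=J'+\theta\Phi,\quad B=\partial\Phi,$$
and denote by $e_1,\dots,e_d$ the standard basis.

\begin{lemma}\label{l1}
The matrices $JA$ and $JB$ commute, and
\begin{equation}\label{e3}
\partial A=\theta B,\qquad Be_1=Ae_d,\qquad
A|_{z=0}=J'+\diag(0,\dots,0,q).
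\end{equation}
\end{lemma}

{\bf Proof.} The first equality is clear. The second one reads
$\partial\Phi_{a1}=\theta\Phi_{ad}$ and follows from the divisor
equation. The third one holds because, by (\ref{e1}), the only non-zero
bracket with two entries is $\langle d,d\rangle_1=1$.

For the commutation we use Kontsevich's argument (see \cite{FP}, and
\cite{FW} for its use in the relative setting). Take four marked points
carrying $h,h^a,h^d,h^b$, and $N$ further ones carrying $h^d$.
Integrate the product of these classes and $c_{n-1}(E)$ over the
preimage of the boundary point of $\oM_{0,4}$ which separates the first
two marked points from the next two.

Suppose that the two sides have positive degrees $n_1$ and $n_2$. The
normalization sequence of $L^{-1}$ at the node $p$ gives an exact
sequence
$$0\to E_1\oplus E_2\to E\to L_p\to0 .$$
Hence $c_{n-1}(E)=c_{n_1-1}(E_1)\,c_{n_2-1}(E_2)\,\ev_p^*h$. The
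product of $h$ and the class of the diagonal is
$\sum_{c=1}^dh^c\otimes h^{d+1-c}$. So these divisors contribute
$\sum_c\theta\Phi_{ac}\,\partial\Phi_{d+1-c,\,b}$ to the generating
series.

A contracted side contributes only if it has exactly two marked points.
For the first side we get $\partial\Phi_{a+1,\,b}$ if $a<d$, and $0$ if
$a=d$. For the second side we get $0$, since $h^{d+b}=0$. The total is
$(AJB)_{ab}$. The boundary points of $\oM_{0,4}$ are linearly
equivalent, so this expression is symmetric in $a$ and $b$. Thus
$AJB=BJA$. \proofend

{\bf C. Solution modulo $2$.} The series $\sum_Nc_N(q)z^{[N]}$ with
$c_N\in\Z[q]$ form a ring, which is preserved by $\partial$ and
$\theta$ and contains the $\Phi_{ab}$. Let $\Lambda$ be its reduction
modulo $2$, and let $\Lambda_k\subset\Lambda$ be the ideal given by
$c_0=\dots=c_{k-1}=0$.

\begin{lemma}\label{l2}
There is at most one pair $(A,B)$ of matrices over $\Lambda$ such that
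$JA$ and $JB$ commute and {\rm(\ref{e3})} holds.
\end{lemma}

{\bf Proof.} The matrix $A$ is given modulo $\Lambda_1$. Suppose that
it is known modulo $\Lambda_k$. For $0\le i<d$ we have
$(JA)^ie_1\equiv e_{i+1}$ modulo $\Lambda_1$, so these vectors form a
basis of $\Lambda^d$. The equalities
$JB\,(JA)^ie_1=(JA)^{i+1}e_d$ then determine $B$ modulo $\Lambda_k$,
and $\partial A=\theta B$ determines $A$ modulo $\Lambda_{k+1}$.
\proofend

For $1\le a\le d$, define elements of $\Lambda$ by
$$D_a=\sum_{j\in\Z,\ a+dj\ge0}q^{\,2a-1+2(d-1)j}\,z^{[2a+2dj]},$$
and put $D=\diag(D_1,\dots,D_d)$.

\begin{proposition}\label{p1}
Modulo $2$, one has $\theta\Phi=D+zD_dJ$.
\end{proposition}

{\bf Proof.} The binomial coefficients $\binom{2k}{k}$, $k\ge1$, are
even, so every element of $\Lambda_1$ has square zero. Hence
$$z^2=0,\qquad D_a^2=0\ \ (a<d),\qquad D_d^2=q^2 .$$
Directly from the definition,
$$\theta D_a=D_a,\qquad \partial^2D_1=D_d,\qquad
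\partial^2D_{a+1}=q^2D_a\ \ (a<d).$$
Since $z\cdot z^{[2k]}=z^{[2k+1]}$ in $\Lambda$, we also have
$\partial D_a=z\,\partial^2D_a$ and $\partial(zD_a)=D_a$.

The matrix $A_0=J'+D$ splits into blocks with index sets $\{a,d-a\}$,
$1\le a\le d/2$, and $\{d\}$. Let $C$ be the symmetric matrix with the
same block structure and with the entries
$$
\begin{array}{ll}
C_{aa}=q^2D_{d-a},\quad C_{a,\,d-a}=q^2(1+D_aD_{d-a}), &
\text{if}\ a<d,\ a\ne d/2,\\[3pt]
C_{aa}=q^2(1+D_a), & \text{if}\ a=d/2,\\[3pt]
C_{dd}=D_d. &
\end{array}
$$
Multiplying block by block, we find $A_0C=CA_0=q^2I$. The operator
$\theta$ kills the even powers of $q$ and keeps the odd ones, so
$$J(\theta C)J=\diag(D_d,q^2D_1,\dots,q^2D_{d-1})=\partial^2D .$$
Now put
$$\widetilde A=A_0+zD_dJ,\qquad \widetilde B=D_dJ+zJCJ .$$
The matrices $J\widetilde A=JA_0+zD_dI$ and $J\widetilde B=D_dI+zCJ$
commute, since the product of $JA_0$ and $CJ$ in either order is
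$q^2I$. Furthermore,
$$\partial\widetilde A=z\,\partial^2D+D_dJ=\theta\widetilde B,\qquad
\widetilde Be_1=D_de_d+zD_de_1=\widetilde Ae_d,$$
and $\widetilde A$ has the required value at $z=0$. By Lemmas \ref{l1}
and \ref{l2}, the reduction of $A$ is $\widetilde A$. \proofend

{\bf Proof of Theorem \ref{t3}.} Let $N=dm+2$ and $n=(d-1)m+1$. By
(\ref{e2}), the coefficient of $q^nz^{[N]}$ in $\theta\Phi_{11}$ is
$n^2K(d,m)$. Proposition \ref{p1} gives $\theta\Phi_{11}\equiv D_1$, so
$n^2K(d,m)$ is odd exactly when $m$ is even. Again by (\ref{e2}), $n$
divides $K(d,m)$. Therefore $K(d,m)$ and $n^2K(d,m)$ have the same
parity. \proofend

{\bf D. Gluing of real solutions.} For points $y_1,\dots,y_N$ and
distinct nodes $t_1,\dots,t_N$, put $\omega(t)=\prod_i(t-t_i)$ and
$$F_k=\sum_{i=1}^N\frac{t_i^k\,y_i}{\omega'(t_i)} .$$
If $\deg Q\le N-1$, then $\sum_iQ(t_i)/\omega'(t_i)$ is the coefficient
of $t^{N-1}$ in $Q$. Apply this successively to $P,tP,t^2P,\dots$,
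where $P$ is the Lagrange interpolant. We see that, for $0\le m<N$,
$$\deg P\le N-1-m\quad\Longleftrightarrow\quad F_0=\dots=F_{m-1}=0,$$
and that in this case $F_m$ is the coefficient of $t^{N-1-m}$ in $P$.
We call such a collection of nodes an {\it $m$-solution}. A solution of
a system of equations is called {\it regular} if the differential of
the system with respect to the nodes is surjective there.

The expressions $F_0,\dots,F_{N-1}$ are linear and independent in the
$y_i$. So, by generic smoothness, all complex $m$-solutions are regular
if the points are generic. The same is true of the system
\begin{equation}\label{e4}
F_0=\dots=F_{m-1}=0,\qquad F_m=v,
\end{equation}
if the points and the vector $v$ are generic.

\begin{lemma}\label{l3}
If $N>m$ points of $\R^d$ have a regular real $m$-solution, this
remains true after any point $y\in\R^d$ is added.
\end{lemma}

{\bf Proof.} Give $y$ the node $1/s$ and multiply the new equations by
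$-1/s$. With $\omega$ formed from the old nodes, they become
$$\sum_{i=1}^N\frac{t_i^k\,y_i}{\omega'(t_i)(1-st_i)}
-\frac{s^{N-1-k}\,y}{\prod_i(1-st_i)}=0,\qquad 0\le k<m .$$
For $s=0$ this is the old system. The implicit function theorem gives a
regular real solution for small $s\ne0$. \proofend

\begin{lemma}\label{l4}
Consider two collections of $N_1$ and $N_2$ points of $\R^d$, where
$N_j=m_j+n_j+1$, $m_j\ge0$, $n_j\ge1$, and $n_2$ is odd. Suppose that
the first one has a regular real $m_1$-solution, and let $v$ be the
value of $F_{m_1}$ at it. Suppose that, for the second one, the system
{\rm(\ref{e4})} with $m=m_2$ and this $v$ has a regular real solution.
Then the union has a regular real $(m_1+m_2+1)$-solution.
\end{lemma}

{\bf Proof.} Let the nodes $u$ and $w$ of the two collections vary near
the given solutions, and denote the corresponding expressions by
$F^1_k(u)$ and $F^2_k(w)$. For the union take the nodes $\xi u_i$ and
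$1+\eta w_i$, where $\xi=s^{n_2}$ and $\eta=-s^{n_1}$. They are
distinct for small $s\ne0$, and $\eta^{n_2}=-\xi^{n_1}$. We need
$$\ell(g):=\sum_i\frac{g(t_i)\,y_i}{\omega'(t_i)}=0$$
for all polynomials $g$ of degree at most $m_1+m_2$. A basis of these
polynomials is formed by $t^a(t-1)^{m_2}$, $0\le a\le m_1$, and
$t^{m_1}(t-1)^b$, $0\le b<m_2$. Substitution gives
$$\ell\big(t^a(t-1)^b\big)=
(-1)^{b+N_2}\,\xi^{\,a-m_1-n_1}\big(F^1_a+O(s)\big)
+\eta^{\,b-m_2-n_2}\big(F^2_b+O(s)\big),$$
where the terms $O(s)$ are analytic in $(s,u,w)$. Note that $m_2+N_2$
is even. After division by suitable powers of $s$, the equations for
our basis are analytic at $s=0$, and there they take the form
$$F^1_a=0\ \ (a<m_1),\qquad F^2_b=0\ \ (b<m_2),\qquad
F^2_{m_2}=F^1_{m_1}.$$
The given nodes solve this system. Its differential is block
triangular with surjective diagonal blocks, so the implicit function
theorem applies. \proofend

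Theorem \ref{t3} supplies real solutions only for even $m$. To change
the parity we glue in one curve of degree $d$.

\medskip

{\bf Claim B}. Every sufficiently large generic finite subset of $\R^d$
contains $d+2$ points which have a real $1$-solution. The required size
depends only on $d$.

\medskip

(For the proof, see the Appendix.)

\medskip

{\bf Proof of Theorem \ref{t1}.} Let $m$ be as in (\ref{e0}), and let
$m'$ be the largest even integer not exceeding $m$. Choose $dm'+2$ of
the points. By Theorem \ref{t3}, they have an odd number of complex
$m'$-solutions with $t_1=0$ and $t_2=1$. One of these is fixed by
conjugation, so it is real, and it is regular by genericity. Adding the
other points by Lemma \ref{l3}, we obtain a real curve of degree at
most $N-1-m'$. This proves the first assertion and case (i).

In case (ii) we may assume that $m$ is odd. Then $N\ge dm+3$, and
$m\ge3$ if $N_0$ is large. By Claim B, some subset $Y_1$ of $d+2$
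points has a real $1$-solution, which is regular by genericity. The
value $v$ of $F_1$ at this solution is non-zero, since a polynomial
curve of degree less than $d$ lies in a hyperplane. Choose a subset
$Y_2$ of $d(m-1)+1$ other points, and put
$$m_2=m-2,\qquad n_2=(d-1)(m-1)+1 .$$
The number $n_2$ is odd.

Consider the system (\ref{e4}) for $Y_2$, with $m_2$ in place of $m$. A
polynomial map of degree $n_2$ whose point at infinity is $[v]$ has, up
to translations of $t$, exactly $n_2$ reparametrizations with leading
coefficient $v$. So, by (\ref{e2}), for a generic pair $(Y_2,v)$ the
system has $K(d,m-1)$ complex solutions with the first node at $0$, and
all of them are regular. The system is equivariant under $GL_d(\C)$.
Hence the same holds for every fixed $v\ne0$ and generic $Y_2$. In our
situation, once two nodes of $Y_1$ are normalized, $v$ belongs to a
finite set which depends only on $Y_1$. The conclusion is therefore
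valid for a generic collection of $N$ points and all choices of $Y_1$
and $Y_2$.

By Theorem \ref{t3}, the number $K(d,m-1)$ is odd, so one of these
solutions is real. Lemma \ref{l4} gives a regular real $m$-solution for
the $dm+3$ points of $Y_1\cup Y_2$. We add the remaining points by
Lemma \ref{l3}. \proofend

\section{Configurations without real curves of the expected
degree}\label{s3}

\begin{proposition}\label{p2}
Suppose that $N=d+2$, or that $d=2$ and $N$ is a positive multiple of
$4$. Then there is a non-empty open set of collections of $N$ points in
$\R^d$ which lie on no real polynomial curve of degree at most
$\nu(d,N)$.
\end{proposition}

The first case is elementary and known, cf.~\cite{KZ}. In the second
one we follow the method of Koll\'ar \cite{Ko}, with a hyperbola in
place of his elliptic quartic.

\medskip

{\bf Proof.} Let $N=d+2$. Take the vertices of a simplex and a point
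inside it. Their unique affine dependence has $d+1$ coefficients of one
sign and one of the other sign. For a real $1$-solution, the equality
$F_0=0$ would be an affine dependence with the coefficients
$1/\omega'(t_i)$. These alternate in sign when the nodes are put in
increasing order, so each sign occurs at least twice. This is a
contradiction.

Now let $d=2$ and $N=2n$ with $n$ even. A non-constant complex
polynomial map $(X,Y)$ of degree $k$ meets the hyperbola $xy=1$ in at
most $2k$ points. Suppose that it meets it in $2k$ distinct points,
with nodes $t_i$. Then $X$ and $Y$ both have degree $k$, and
$XY-1=\alpha\beta\prod_i(t-t_i)$, where $\alpha$ and $\beta$ are their
leading coefficients. Evaluating this identity at the roots $\rho$ of
$X$, counted with multiplicity, we obtain
\begin{equation}\label{e5}
\prod_{i=1}^{2k}X(t_i)=\alpha^{2k}\prod_\rho\prod_i(\rho-t_i)
=\Big(-\frac\alpha\beta\Big)^k .
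\end{equation}

Choose $2n$ distinct real points on the hyperbola such that the product
of their abscissas is negative. Assume that this collection is a limit
of collections lying on real polynomial curves of degree at most $n$.
Passing to a subsequence, we may suppose that these curves have the
same degree and converge as stable maps marked at infinity. By Claim A,
the limit is a comb or a polynomial map; we regard the latter as a
single tooth. The $2n$ points lie on the teeth. If the teeth have
degrees $k_j$, then
$$2n\le\sum_j2k_j\le 2n .$$
So the $j$-th tooth contains exactly $2k_j$ of the points, no point
lies on two teeth, and the handle, if there is one, is contracted. Thus
all the teeth have the same point at infinity $[\alpha:\beta]$. It is
the image of the marked point, hence a limit of real points, hence
real. By (\ref{e5}), the product of all the abscissas equals
$(-\alpha/\beta)^n>0$, a contradiction. \proofend

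{\bf Proof of Theorem \ref{t2}.} We have $\nu(2,N)=\lceil N/2\rceil$.
If $N\equiv2$ or $3\pmod 4$, apply Theorem \ref{t1}(i). If
$N\equiv1\pmod4$, add one generic point; this does not change $\nu$. If
$N\equiv0\pmod4$, combine the first assertion of Theorem \ref{t1} with
Proposition \ref{p2}. \proofend

\section{A remark on the numbers of plane polynomial curves}\label{s4}

For $d=2$, Lemma \ref{l1} is easily turned into a recursion. Put
$$\phi=\sum_{n\ge1}\frac{K(2,n-1)}{n}\,q^nz^{[2n]}.$$
The equality $AJB=BJA$ reads
$(1+\theta^3\phi)\,\partial^3\phi=
\theta\partial^2\phi\cdot\theta^2\partial\phi$. Since
$2\theta\phi=z\,\partial\phi$, it simplifies to
$\partial^3\phi=\partial^2\phi\cdot\theta^2\partial\phi$, that is,
$$\partial^2\phi=q\,\exp(\theta^2\phi).$$
This is a special case of the recursion of \cite{Va}. It gives
$1$, $2$, $21$, $552$, $27385$ for the numbers of complex polynomial
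curves of degree $n=1,\dots,5$ through $2n$ generic points, in
agreement with Theorem \ref{t3}. By Proposition \ref{p2}, in the plane
a real solution exists for all generic real points exactly when this
number is odd.

\section*{Appendix}

{\it Proof of Claim A}. Let $x$ be the marked section of the universal
curve over $\oM_1$, and let $\sigma$ be the section of $L$ given by an
equation of $H$. Relative connections
$\nabla:L\to L\otimes\omega_\pi(x)$ exist locally and form a torsor
under $\omega_\pi(x)$. On each fibre this sheaf has $H^0=H^1=0$. Hence
there is a unique global such connection. Then $\nabla\sigma$ is a
section of the bundle $E'=\pi_*(L\otimes\omega_\pi(x))$ of rank $n$.
The residue at $x$ gives an exact sequence
$$0\to E\to E'\to\ev_1^*{\cal O}(1)\to0,$$
so $c_n(E')=c_{n-1}(E)\,\ev_1^*h$. Let $Z$ be the zero scheme of
$\nabla\sigma$.

A map with smooth source and $x=\infty$ is given by $d+1$ polynomials
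of degree at most $n$, one of which is $\sigma$. In these terms
$\nabla\sigma=\sigma'(t)\,dt$. So over the locus of smooth sources, $Z$
contains $U$ and is reduced along it.

Consider an arbitrary point of $Z$. On each component of the source,
the residues of $\nabla$ add up to minus the degree of $L$, and the two
residues at a node are opposite. Take a node of a component $\Gamma$ at
which a subtree not containing $x$ is attached. Summing over this
subtree, we see that the residue on $\Gamma$ at that node equals the
degree of the subtree, which is positive by stability. If
$\sigma|_\Gamma\not\equiv0$, then $\nabla\sigma=0$ implies that the
order of $\sigma$ at each point of $\Gamma$ is minus the residue. Since
$\sigma$ has no poles, $\Gamma$ has no node of the above kind. So
$\Gamma$ has only one special point, and $\sigma|_\Gamma$ vanishes only
there. Thus $\Gamma$ is either the whole source or a tooth. All other
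components are mapped to $H$, and therefore $Z\setminus U$ consists of
combs.

Handles of degree $e$ with $r+1$ marked points depend on $de+d-3+r$
parameters. A tooth of degree $k$ with a given point at infinity
depends on $dk-1$ parameters. So the combs form a locus of dimension at
most $dn+d-3$. On the other hand, every component of $Z$ has dimension
at least
$$\dim\oM_1-n=dn+d-2=\dim U .$$
Hence $Z$ is supported on $\overline U$, has the expected dimension,
and is generically reduced. Its class is $c_n(E')$. \proofend

{\it Proof of Claim B}. Order the points, and denote the coordinates by
$x_1,\dots,x_d$. For $1\le k\le d$, colour each increasing
$(k+1)$-tuple by the sign of the determinant of the values of
$1,x_1,\dots,x_k$ on it. By genericity these determinants are non-zero.
By Ramsey's theorem, a sufficiently large set contains a subsequence
$y_1,\dots,y_{d+2}$ on which all $d$ colourings are constant. After
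changing the signs of some coordinates, all the determinants are
positive.

Consider the $(d+1)\times d$ matrix with rows $y_{i+1}-y_i$. For each
$k$, its minors formed by the first $k$ columns and $k$ consecutive
rows are among these determinants. Fekete's lemma \cite[Lemma 2.1]{Pi}
states that all maximal minors of a matrix with $k$ columns are
positive, provided that this holds for those on consecutive rows and
for all maximal minors of its first $k-1$ columns. By induction on $k$,
all $d\times d$ minors of our matrix are positive. Cramer's rule now
gives $\mu_1,\dots,\mu_{d+1}>0$ with
$\sum_i(-1)^i\mu_i(y_i-y_{i+1})=0$. Putting $\mu_0=\mu_{d+2}=0$, we get
\begin{equation}\label{e6}
\sum_{i=1}^{d+2}(-1)^i(\mu_{i-1}+\mu_i)\,y_i=0 .
\end{equation}

It remains to find the nodes (cf.~\cite{KZ}). We use the standard
construction of a differential with given residues from flat cylinders,
see \cite{GT}. For $1\le i\le d+2$, let $S_i$ be the quotient of the
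half-plane $(-1)^i\operatorname{Im}\zeta\ge0$ by the translation
through $\mu_{i-1}+\mu_i$, completed by one point at infinity. Divide
its boundary into two arcs of lengths $\mu_{i-1}$ and $\mu_i$ (one arc
if $i=1$ or $i=d+2$). Glue $S_i$ to $S_{i+1}$ by a translation along
the arcs of length $\mu_i$.

The result is a compact connected Riemann surface with $d+2$ faces,
$d+1$ edges and $V\ge1$ vertices. Its Euler characteristic is $V+1$, so
it is a sphere and $V=1$. The form $d\zeta$ has a simple pole in each
$S_i$, and its residues are proportional to the coefficients in
(\ref{e6}). It has no other poles, and no zeros outside the vertex.

Reflect each $S_i$ in the vertical lines through the midpoints of its
arcs. These reflections agree along the edges and define an
antiholomorphic involution which fixes the vertex and all the poles.
Choose a coordinate $t$ in which the vertex is at $\infty$ and the
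involution is complex conjugation. Then the poles $t_i$ are real and
distinct, and $d\zeta=c\,dt/\omega(t)$ with $c\ne0$. The residues are
$c/\omega'(t_i)$, so (\ref{e6}) says that $F_0=0$. \proofend

\end{document}
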